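\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tP}{\tilde P}
\newcommand{\tH}{\tilde H}
\newcommand{\tV}{\tilde V}

\begin{document}

\title{Hearing toric K\"ahler metrics from the equivariant spectrum}
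\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\orb^{2n}$ be any compact symplectic toric orbifold with $n\geq 2$. Dryden, Guillemin and Sena-Dias asked whether a toric K\"ahler metric on $\orb$ is determined by the equivariant spectrum of its Laplacian. We prove that this is so for a residual set of smooth metrics: every toric K\"ahler orbifold with the same equivariant spectrum as such a metric is equivariantly isometric to it. No analyticity or additional symmetry is assumed, and the second orbifold and its metric are arbitrary. The proof uses only the asymptotics of the spectrum along $n(n+1)/2$ rays of weights, and for these data genericity is necessary.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When a torus acts by isometries on a compact Riemannian manifold or orbifold, each eigenspace of the Laplacian splits into weight spaces. The eigenvalues together with these weights form the \emph{equivariant spectrum}. Abreu \cite{Ab1} asked whether one can hear the moment polytope of a toric K\"ahler manifold, and this led Dryden, Guillemin and Sena-Dias to study the equivariant spectrum in toric geometry \cite{DGS1,DGS2}. In \cite{DGS2} they showed that it determines the moment polytope of a generic toric orbifold up to translation and sign, and that on such an orbifold it detects constant scalar curvature.

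A polytope is described by finitely many numbers, whereas a toric K\"ahler metric in real dimension $2n$ depends on a function of $n$ variables. The following question was left open.

\begin{question}\cite[Question 1.5]{DGS2}\label{q:main}
Is a toric K\"ahler metric on a toric orbifold determined by its equivariant spectrum?
\end{question}

The authors of \cite{DGS2} regarded a positive answer as unlikely. The positive results that we know of in the literature concern metrics that depend on a function of one variable. For surfaces of revolution see \cite{Gur,Ze}, and \cite{DGS3,DMS}, where a convexity or single well condition is imposed. In higher dimensions, Reis and Sena-Dias \cite{RS} proved that $U(n)$-invariant K\"ahler metrics on $\mathbb{CP}^n$ are distinguished from one another by their equivariant spectra.

We show that the answer to Question \ref{q:main} is generically positive on every toric orbifold of real dimension at least four. Toric orbifolds are taken to be compact and connected, with a fixed action of $\bbT^n=\bbR^n/2\pi\bbZ^n$. Toric K\"ahler metrics are parametrized by their symplectic potentials, which form a Baire space in the $C^\infty$ topology (see \S\ref{sec:back}). A subset is \emph{residual} if it contains a countable intersection of open dense sets.

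\begin{thm}\label{thm:main}
Let $(\orb,\omega)$ be a toric orbifold of real dimension $2n\geq4$. There is a residual set of toric K\"ahler metrics $g$ on $\orb$ with the following property. If $(\tilde\orb,\tilde\omega,\tilde g)$ is any toric K\"ahler orbifold with the same equivariant spectrum as $(\orb,\omega,g)$, then there is a $\bbT^n$-equivariant isometry $\Phi:(\orb,g)\to(\tilde\orb,\tilde g)$ with $\Phi^*\tilde\omega=\pm\omega$. In particular, the labeled moment polytopes agree up to translation and sign.
\end{thm}

\noindent The sign is unavoidable, since reversing both the symplectic form and the complex structure changes neither the metric nor the action. There is no hypothesis on the polytope, so the theorem applies to all toric manifolds of these dimensions, however many parallel facets they have.

Only a small part of the equivariant spectrum is needed. For $m\in\bbZ^n$, let $L_m$ be the restriction of the Laplacian to functions of weight $m$. Call $\alpha\in\bbZ^n$ \emph{admissible} if it is not parallel to any facet of the moment polytope.

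\begin{defn}
Two toric K\"ahler orbifolds are \emph{asymptotically isospectral along $\alpha$} if $\alpha$ is admissible for both and, for every $f\in C_c^\infty(\bbR)$,
\[
\Tr f(r^{-2}L_{r\alpha})-\Tr f(r^{-2}\tilde L_{r\alpha})=O(r^{-\infty})
\]
as the integer $r$ tends to $+\infty$. Let $\cA\subset\bbZ^n$ be a finite set on which no nonzero quadratic form vanishes identically. The orbifolds are \emph{$\cA$-isospectral} if they are asymptotically isospectral along every $\alpha\in\cA$.
\end{defn}

These data are part of the asymptotic equivariant spectrum of \cite{DGS3}. Given two polytopes, every nonempty open cone contains such a set $\cA$ consisting of $n(n+1)/2$ vectors admissible for both. Hence Theorem \ref{thm:main} follows from the next result.

\begin{thm}\label{thm:rays}
Let $(\orb,\omega)$ be a toric orbifold of real dimension $2n\geq4$. For a residual set of toric K\"ahler metrics $g$, the conclusion of Theorem \ref{thm:main} holds for every toric K\"ahler orbifold that is $\cA$-isospectral to $(\orb,\omega,g)$ for some $\cA$.
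\end{thm}

On every toric orbifold there are metrics for which the conclusion of Theorem \ref{thm:rays} fails (Example \ref{exa:flat}). We do not know whether Theorem \ref{thm:main}, which uses the exact spectrum, has any exceptions. Our argument does not cover $n=1$.

The proof runs as follows. A toric K\"ahler metric is encoded by the Hessian $H$ of its symplectic potential, which we regard as a map from the open polytope to the space of symmetric bilinear forms. Suppose that the metrics in a somewhere dense set all have isospectral partners obeying a common low order bound. We add to one of these potentials a small, rapidly oscillating function supported near a point $x_0$. The high order trace invariants force the partner to oscillate too, with the same total energy, and mostly at points where its Hessian $\tH$ is close to $H(x_0)$. It follows that for a generic metric the image of $H$ lies in the image of $\tH$. Since $n\geq2$, these images have positive codimension, so oscillations of $H$ are visible in the shape of its image. A second comparison of energies then shows that local solutions $\kappa$ of $\tH\circ\kappa=H$ cannot decrease lengths. The two volumes agree, and this makes $\kappa$ an isometry.

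The use of high order trace invariants as Sobolev norms comes from compactness theorems for isospectral sets \cite{OPS,BPP}, and Theorem \ref{thm:inv} is an equivariant counterpart of the leading term formulas in \cite{BGO}. The limiting energy densities in \S\ref{sec:probe} are simple cases of the defect measures of G\'erard \cite{Ge} and Tartar \cite{Ta}.

In \S\ref{sec:back} we recall the description of toric K\"ahler metrics by potentials. In \S\ref{sec:inv} we find the leading terms of the equivariant trace invariants, and in \S\ref{sec:sob} we deduce Sobolev estimates. The oscillating perturbations are studied in \S\ref{sec:probe}, and Theorem \ref{thm:rays} is proved in \S\ref{sec:main}.

\section{Background on toric K\"ahler metrics}\label{sec:back}

By Lerman and Tolman \cite{LT}, toric orbifolds are classified by simple rational polytopes with a positive integer label on each facet. We write such a labeled polytope as
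\[
P=\{x\in\bbR^n:\ell_a(x)\geq0,\ a=1,\dots,d\},\qquad \ell_a(x)=\nu_a\cdot x-c_a,
\]
where $\nu_a$ is the primitive inward normal of the $a$th facet multiplied by its label. Let $P^\circ$ be the interior of $P$, let $D$ denote the flat derivative on $\bbR^n$, and set
\[
\ell=\min_a\ell_a,\qquad u_P=\frac12\sum_a\ell_a\log\ell_a,\qquad H_P=D^2u_P=\sum_a\frac{\nu_a\otimes\nu_a}{2\ell_a}.
\]

\begin{thm}\cite{Gu}, \cite[Theorems 1 and 2]{Ab2}\label{thm:abreu}
In suitable action-angle coordinates $(x,\theta)\in P^\circ\times\bbT^n$, every toric K\"ahler metric on the orbifold associated to $P$ has the form
\[
g=H_{ij}\,dx^idx^j+H^{ij}\,d\theta_id\theta_j,\qquad H=D^2u,\quad u=u_P+h.
\]
Here $h\in C^\infty(P)$, the form $H$ is positive definite on $P^\circ$ with inverse $(H^{ij})$, and $\det H\prod_a\ell_a$ extends to a smooth positive function on $P$. Conversely, every such $h$ defines a toric K\"ahler metric.
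\end{thm}

Thus $(P,H)$ determines the toric K\"ahler orbifold up to equivariant isomorphism. We denote this orbifold by $(P,h)$, and the set of all $h$ as in Theorem \ref{thm:abreu} by $\cK(P)$.

For any $h\in C^\infty(P)$ we have $H\leq CH_P$, because $H_P$ is bounded below by a positive multiple of the Euclidean metric. Also $\det H\prod_a\ell_a$ is a polynomial in the $\ell_a$ and the entries of $D^2h$, because each $1/\ell_a$ enters $H$ through a form of rank one. It follows that $h\in\cK(P)$ if and only if $H\geq cH_P$ for some $c>0$. Hence $\cK(P)$ is an open subset of the Fr\'echet space $C^\infty(P)$. This is the Baire space in our theorems.

From now on, norms, inner products and traces of tensors on $P^\circ$ are taken with respect to $H$ unless stated otherwise, and
\[
dv=\sqrt{\det H}\,dx,\qquad V=V_\alpha=H(\alpha,\alpha).
\]
Objects attached to a second orbifold carry a tilde. On functions $\phi(x)e^{\sqrt{-1}r\alpha\cdot\theta}$, and with $\hbar=1/r$, the Laplacian becomes
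\begin{equation}\label{eq:op}
\hbar^2L_{r\alpha}=-\hbar^2\partial_iH^{ij}\partial_j+V\quad\text{on }L^2(P,dx).
\end{equation}

\begin{defn}
Fix $\nu_1,\dots,\nu_d$, a positive integer $N$, and a closed ball with rational center and radius of vectors $(c_a)$ that all define simple polytopes of one combinatorial type with $d$ facets. The associated \emph{bounded family} consists of all $(P,h)$ with $P$ one of these polytopes, $\|h\|_{C^3(P)}\leq N$ in the Euclidean norm, and $H\geq H_P/N$.
\end{defn}

There are countably many bounded families, and every $(P,h)$ belongs to one. We write $A\simeq B$ for $C^{-1}B\leq A\leq CB$.

\begin{lemma}\label{lem:basic}
Let $\alpha$ be admissible. The following hold with constants that are uniform in a bounded family.
\begin{enumerate}
\item $H\simeq H_P$ and $V\simeq1/\ell$. In particular $V$ and $H$ are proper maps on $P^\circ$.
\item $|\nu_a|\leq C\ell_a^{1/2}$, $|D^3h|\leq C$, and $|D^{j+2}u_P|\leq C_j\ell^{-j/2}$.
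\item $dv=\beta\prod_a\ell_a^{-1/2}dx$ with $\beta$ bounded in $C^1(P)$, and $\int\prod_a\ell_a^{-\sigma}dv\leq C_\sigma$ for $\sigma<1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the formula for $H_P$. For (2), note that $H\geq\nu_a\otimes\nu_a/(2N\ell_a)$ and that $D^{j+2}(\ell_a\log\ell_a)$ is a constant multiple of $\ell_a^{-j-1}\nu_a^{\otimes(j+2)}$. In (3), $\beta^2$ is the polynomial mentioned above, and it is bounded below by (1). Since $P$ is simple, it has a partition of unity such that, on the support of each piece, $n$ of the $\ell_a$ are coordinates and the others are bounded below. The integral converges in these coordinates. The bounds are uniform because $(c_a)$ ranges over a compact set.
\end{proof}

\section{Equivariant trace asymptotics}\label{sec:inv}

Fix an admissible $\alpha$ and an integer $k\geq2$. Let $\cG$ be the space of smooth functions $G(s)$ on $(0,\infty)$ that vanish for large $s$. For $G\in\cG$ the function $G(V)$ has compact support in $P^\circ$.

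\begin{defn}
A \emph{monomial} is an expression
\[
G^{(i)}(V)\operatorname{contr}\big(D^{j_1+2}u\otimes\dots\otimes D^{j_q+2}u\big),\qquad j_1,\dots,j_q\geq1,\quad j_1+\dots+j_q=2k,
\]
in which the contraction inserts $\alpha$ into $2i$ of the slots and pairs the other slots using $H^{-1}$. We call $D^{j+2}u$ a \emph{factor of order $j$}. A \emph{remainder} is a linear combination of monomials with at least three factors, all of order at most $k$, whose coefficients depend only on $n$ and $k$.
\end{defn}

For a symmetric $(k+2)$-tensor $T$, let $\tr T$ be its trace over two slots, let $T_\alpha=T(\alpha,\alpha,\cdot,\dots,\cdot)$, and put
\[
Q_G(T)=G(V)|\tr T|^2+\frac{4}{2k-1}G'(V)\langle T_\alpha,\tr T\rangle+\frac{4}{4k^2-1}G''(V)|T_\alpha|^2.
\]

\begin{thm}\label{thm:inv}
There is a remainder $R_G$ such that, for every $G\in\cG$, the integrals
\[
I_0(G)=\int G(V)\,dv,\qquad I_k(G)=\int\big(Q_G(D^{k+2}u)+R_G\big)\,dv
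\]
take the same values on any two toric K\"ahler orbifolds that are asymptotically isospectral along $\alpha$.
\end{thm}

The invariant $I_0$ comes from \cite{DGS3,RS}. To obtain $I_k$ we first record what integration by parts does to monomials.

\begin{lemma}\label{lem:parts}
Modulo integrals of remainders, the integral of any monomial against $dv$ is a universal linear combination of
\[
M_i=\int G^{(i)}(V)\,\big|D^{k+2}u(\underbrace{\alpha,\dots,\alpha}_{i},\cdot,\dots,\cdot)\big|^2dv,\qquad 0\leq i\leq k+2.
\]
A monomial with two factors of order $k$ and $2i$ copies of $\alpha$ gives $M_i$. In particular, there is a remainder $R^*_G$ with
\begin{equation}\label{eq:elliptic}
\int G(V)\big(|\tr D^{k+2}u|^2-|D^{k+2}u|^2\big)dv=\int R^*_G\,dv.
\end{equation}
\end{lemma}

\begin{proof}
Remove one derivative from a factor of order at least two by integrating by parts. It falls either on another factor, or on one of $H^{-1}$, $G^{(i)}(V)$ and $\sqrt{\det H}$. In the second case it creates a new factor $D^3u$. All resulting terms are monomials, since $D(G^{(i)}(V))=G^{(i+1)}(V)D^3u(\alpha,\alpha,\cdot)$.

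At most one factor of a monomial has order greater than $k$. Repeatedly removing derivatives from it makes all orders at most $k$, and never lowers the number of factors. So it remains to treat monomials with two factors. Modulo remainders, and at the cost of a sign, any slot can be moved from one factor to the other, provided each keeps at least three slots. Such moves lead to the monomial in which each factor has $i$ copies of $\alpha$ and one slot from each pair. If both factors start with order $k$, the number of moves is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Let $\mathcal P_\hbar$ be the operator \eqref{eq:op} and let $f\in C_c^\infty(\bbR)$ be supported in $(-\infty,E)$. The trace of $f(\mathcal P_\hbar)$ has an asymptotic expansion \cite{DGS3}, and we recall why its coefficients are the usual local ones. If $\mathcal P_\hbar\phi=z\phi$ and $\chi\in C^\infty(P)$ is real, then
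\[
\langle(\mathcal P_\hbar-z)\chi\phi,\chi\phi\rangle=\hbar^2\||d\chi|\phi\|^2.
\]
Since $\mathcal P_\hbar\geq V$, applying this to nested cutoffs shows that normalized eigenfunctions with $z\leq E$ have mass $O(\hbar^\infty)$ outside the compact set $\{V\leq E+1\}$. There are $O(\hbar^{-2n})$ of them. We may therefore insert a cutoff with compact support in $P^\circ$ into the trace, and use the functional calculus of \cite[Chapters 8 and 9]{DS}.

Put $\mathfrak p=H^{ab}\xi_a\xi_b+V$. The resolvent has left symbol $\sum\hbar^jr_j$, where $r_{-1}=0$, $r_0=(\mathfrak p-z)^{-1}$, and
\[
(\mathfrak p-z)r_j=\sqrt{-1}\big(2H^{ab}\xi_a\partial_b+(\partial_aH^{ab})\xi_b\big)r_{j-1}+\partial_a(H^{ab}\partial_br_{j-2}).
\]
By induction, $r_j$ is a universal linear combination of terms of the following form: $(\mathfrak p-z)^{-1-l}$ times a contraction of factors of total order $j$ with $e$ copies of $\xi$ and $2i$ copies of $\alpha$, where $e+2i=2l-j$. The symbol of $f(\mathcal P_\hbar)$ is obtained by replacing $(\mathfrak p-z)^{-1-l}$ with $(-1)^lf^{(l)}(\mathfrak p)/l!$, and the trace is $(2\pi\hbar)^{-n}$ times its integral in $x$ and $\xi$. Terms with $j$ odd are odd in $\xi$ and do not contribute. Let
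\[
F(s)=\int_{\bbR^n}f(s+\eta_1^2+\dots+\eta_n^2)\,d\eta.
\]
For $j=2k$, integration by parts in $\xi$ gives
\[
\int\xi^{\otimes e}f^{(l)}(\mathfrak p)\,d\xi=(-\tfrac12)^{e/2}F^{(l-e/2)}(V)\sqrt{\det H}\sum_{\text{pairings}}H^{\otimes e/2},
\]
and $l-e/2=k+i$. Thus the leading coefficient of $(2\pi\hbar)^n\Tr f(\mathcal P_\hbar)$ is $I_0(F)$, and the coefficient of $\hbar^{2k}$ is the integral of a universal combination of monomials with $G=F^{(k)}$. By Lemma \ref{lem:parts} it equals $\sum_i\gamma_iM_i$ plus the integral of a remainder, for constants $\gamma_i$ depending only on $n$ and $k$.

Every $G\in\cG$ occurs. Indeed, $F=\mathsf A^nf$, where $\mathsf Af(s)=\int_\bbR f(s+t^2)dt$. On smooth functions on $\bbR$ that vanish for large $s$, differentiation is bijective, and so is $\mathsf A$, because $\mathsf A^2f(s)=\pi\int_s^\infty f$. Only the values on a half line $[s_0,\infty)$ with $s_0>0$ matter, so we may modify $G$ near $0$ and cut off $f$ on the negative axis.

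It remains to find the $\gamma_i$. The same local formula gives the expansion of $\Tr e^{-\mathcal P_\hbar}$ when $H$ is a periodic Hessian and $\mathcal P_\hbar$ acts on the quotient torus. Here $\alpha$ may be any real vector, $G$ is a multiple of $e^{-s}$, and the expansion may be differentiated in parameters. Take
\[
\rho=\eps\cos t,\quad dx_1=e^{\rho}dt,\quad H=\operatorname{diag}(e^{-2\rho},1,\dots,1),\quad\alpha=(\alpha_1,0,\dots,0),
\]
with $t\in\bbR/2\pi\bbZ$. Remainders are $O(\eps^3)$, and $D^{k+2}u=-2\rho^{(k)}dx_1^{\otimes(k+2)}+O(\eps^2)$. So the coefficient of $\eps^2\hbar^{2k-n}$ in the trace is a nonzero constant times
\begin{equation}\label{eq:test}
e^{-\alpha_1^2}\sum_i\gamma_i(-\alpha_1^2)^i.
\end{equation}
On the other hand, the variables separate. The operator in the first variable is unitarily equivalent to $-\hbar^2\partial_t^2+U$, where
\begin{align*}
U&=\alpha_1^2e^{-2\rho}+\hbar^2\big(\tfrac12\rho''+\tfrac14\rho'^2\big)\\
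&=\alpha_1^2-\eps\big(2\alpha_1^2+\tfrac12\hbar^2\big)\cos t+\eps^2\big(2\alpha_1^2\cos^2t+\tfrac14\hbar^2\sin^2t\big)+O(\eps^3).
\end{align*}
By Duhamel's formula in the Fourier basis and Poisson summation, the coefficient of $\eps^2$ in its heat trace is
\[
\frac{\sqrt\pi}{\hbar}e^{-\alpha_1^2}\left(\frac14\Big(2\alpha_1^2+\frac{\hbar^2}2\Big)^2\int_0^1e^{-\tau(1-\tau)\hbar^2}d\tau-\alpha_1^2-\frac{\hbar^2}8\right)+O(\hbar^\infty).
\]
The integral equals $\sum_jb_j(-\hbar^2)^j$ with $b_j=j!/(2j+1)!$. For $k\geq2$ the coefficient of $\hbar^{2k}$ in the parentheses is therefore
\[
\frac{(-1)^k}{4}\Big(4\alpha_1^4b_k-2\alpha_1^2b_{k-1}+\frac{b_{k-2}}4\Big)=\frac{(-1)^kb_k}{4}\big(4\alpha_1^4-4(2k+1)\alpha_1^2+4k^2-1\big).
\]
Comparison with \eqref{eq:test} shows that $(\gamma_0,\gamma_1,\gamma_2)$ is a nonzero multiple of $(4k^2-1,\,4(2k+1),\,4)$ and that the other $\gamma_i$ vanish. Dividing by $\gamma_0$ and using Lemma \ref{lem:parts} again gives $I_k(G)$.
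\end{proof}

\section{Sobolev bounds are audible}\label{sec:sob}

For $k\geq2$ define
\[
E_k(h)=\int\ell^{k-3/4}|D^{k+2}h|^2dv.
\]

\begin{thm}\label{thm:sob}
Fix two bounded families, a vector $\alpha$ admissible for both, and $k\geq2$. There is a constant $C$ such that
\[
E_k(\tilde h)\leq C\big(E_k(h)+1\big)
\]
whenever $(P,h)$ and $(\tP,\tilde h)$ lie in these families and are asymptotically isospectral along $\alpha$.
\end{thm}

The form $Q_G$ is not positive for general $G$, so the choice of $G$ matters.

\begin{lemma}\label{lem:pos}
Let $p=k-3/4$, and let $G(s)=s^{-p}$ or $G(s)=(1+\delta s)^{-p}$ with $\delta>0$. Then
\[
Q_G(T)\geq\frac{2}{(2k-1)(4k+1)}\,G(V)|\tr T|^2.
\]
\end{lemma}

\begin{proof}
We have $G''>0$ and $(G')^2=\frac{p}{p+1}GG''$. Completing the square in $T_\alpha$ gives the inequality with the constant $1-\frac{2k+1}{2k-1}\cdot\frac{p}{p+1}$, which is the stated one.
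\end{proof}

For $p=k-3/4$ the integral defining $I_k(s^{-p})$ need not converge at $\partial P$, and we will define it by analytic continuation in $p$. Two estimates are needed for this. Put
\[
w_j=\ell^{j/2}|D^{j+2}h|,\qquad dv_*=\ell^{-3/4}dv,
\]
so that $E_k(h)=\int w_k^2\,dv_*$. In the rest of this section, constants are uniform in a bounded family.

\begin{lemma}\label{lem:interp}
Let $q\geq2$, $1\leq j_1,\dots,j_q\leq k$ and $j_1+\dots+j_q\leq2k$, and exclude the case $q=2$, $j_1=j_2=k$. For every $\eps>0$,
\[
\int w_{j_1}\cdots w_{j_q}\,dv_*\leq\eps E_k(h)+C_\eps.
\]
\end{lemma}

\begin{proof}
For $x\in P^\circ$ let $B_x$ be the ellipsoid $\{y:H_P(x)(y-x,y-x)<\ell(x)/16\}$. On $B_x$ each ratio $\ell_a/\ell_a(x)$ lies in $[1/2,2]$. Let $S$ be an affine map from the Euclidean unit ball onto $B_x$, and let $\zeta=\ell(x)^{-1}D^3(h\circ S)$. In Euclidean norms on the unit ball,
\[
|D^{j-1}\zeta|\simeq w_j\circ S,\qquad\|\zeta\|_\infty\leq C\ell(x)^{1/2}\leq C.
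\]
Write $Z=\|D^{k-1}\zeta\|_2+\|\zeta\|_\infty$. The Gagliardo--Nirenberg inequality \cite{Ni} states that
\[
\|D^i\zeta\|_{2(k-1)/i}\leq C\|\zeta\|_\infty^{1-i/(k-1)}Z^{i/(k-1)},\qquad0\leq i\leq k-1.
\]
Our hypotheses give $\vartheta:=(j_1+\dots+j_q-q)/(k-1)<2$. By H\"older's inequality, the mean of $w_{j_1}\cdots w_{j_q}$ over $B_x$ is at most $C\|\zeta\|_\infty^{q-\vartheta}Z^\vartheta\leq C\|\zeta\|_\infty^{2-\vartheta}Z^\vartheta$. Young's inequality now yields
\begin{equation}\label{eq:local}
\frac1{|B_x|}\int_{B_x}w_{j_1}\cdots w_{j_q}\,dy\leq\frac{\eps}{|B_x|}\int_{B_x}w_k^2\,dy+C_\eps\ell(x).
\end{equation}
The set $\{x:y\in B_x\}$ lies between the dilates of $B_y$ about $y$ by the factors $1/2$ and $2$. By Fubini's theorem, replacing a nonnegative function by its means over the $B_x$ therefore changes its $dv_*$-integral by at most a bounded factor. Integrate \eqref{eq:local} against $dv_*(x)$, use $\int\ell\,dv_*\leq C$, and rename $\eps$.
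\end{proof}

\begin{lemma}\label{lem:pure}
Take a monomial with $G(s)=s^{-p}$ and replace each factor $D^{j+2}u$ by $D^{j+2}u_P$, keeping $H^{-1}$ and $V$. Its integral against $dv$ converges for $\re p>k$ and continues meromorphically to $\re p>k-1$, with no pole except possibly $p=k-1/2$. The value at $p=k-3/4$ is uniformly bounded.
\end{lemma}

\begin{proof}
Up to a factor polynomial in $p$, the monomial is $V^{-p}\Psi$, where $\Psi$ is a contraction of the factors with copies of the unit vector $\hat\alpha=\alpha/\sqrt V$. Let $\ell_*$ be the second smallest of the $\ell_a$, and let $\eta=(\ell/\ell_*)^{1/2}\leq1$.

On the region where $\ell=\ell_a$, put $e=\nu_a/\sqrt{2\ell_a}$ and write $H=e\otimes e+H_1$. Since $H_1(\alpha,\alpha)=O(1/\ell_*)$, we have
\[
\ell V=\tfrac12(\nu_a\cdot\alpha)^2+O(\eta),\qquad e(\hat\alpha)=\operatorname{sign}(\nu_a\cdot\alpha)+O(\eta).
\]
The vector $y=H^{-1}e$ has bounded length, and $(1-|e|^2)e(\alpha)=H_1(y,\alpha)$. By Lemma \ref{lem:basic}(2) the right side is $O(\ell_*^{-1/2})$, so $|e|^2=1+O(\eta)$. The same lemma shows that $\ell^{j/2}D^{j+2}u_P$ is a constant multiple of $e^{\otimes(j+2)}$ up to $O(\eta)$, for $j\geq1$. Hence $\ell^k\Psi$ is constant up to $O(\eta)$, and on this region
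\[
V^{-p}\Psi=\ell_a^{p-k}\big(\Gamma_a(p)+O(\eta)\big)
\]
locally uniformly in $p$, where $\Gamma_a$ is entire and independent of $h$.

Let $\sigma=k-\re p$. For $0\leq\sigma<1$ we obtain, on all of $P^\circ$,
\[
\Big|V^{-p}\Psi-\sum_a\Gamma_a(p)\ell_a^{p-k}\Big|\leq C\big(\ell^{-\sigma}\eta+\ell_*^{-\sigma}\big)\leq C(\ell\ell_*)^{-\sigma/2}.
\]
For $\sigma<0$ the left side is bounded. By Lemma \ref{lem:basic}(3), the integral of the difference is holomorphic in $\re p>k-1$ and satisfies uniform bounds there, locally in $p$.

Finally, compute $\int\ell_a^{p-k}dv$ with the partition of unity from the proof of Lemma \ref{lem:basic}. On a piece where $\ell_a$ is a coordinate, integrate by parts once in $\ell_a$. This replaces $\ell_a^{p-k-1/2}$ by $\ell_a^{p-k+1/2}/(p-k+1/2)$ and uses only one derivative of $\beta$. The continuation and the bound follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sob}]
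Let $\chi\in\cG$ equal $1$ near $0$. The functions $s^{-p}\chi(s/E)$ lie in $\cG$, and their $i$th derivatives are $O(s^{-\re p-i})$ uniformly in $E$. The corresponding monomials are $O(\ell^{\re p-k})$. By dominated convergence, Theorem \ref{thm:inv} and all our integrations by parts remain valid for $G=s^{-p}$ with $\re p>k$.

Substitute $u=u_P+h$ in every factor of $I_k(s^{-p})$ and expand. A term whose $h$-factors have orders $j_1,\dots,j_q$ is bounded by
\[
C\ell^{\re p-k}w_{j_1}\cdots w_{j_q}.
\]
For a fixed smooth $h$, each $w_j$ is $O(\ell^{1/2})$. So if $q\geq1$, the integral of this term converges and is holomorphic for $\re p>k-1$. Lemma \ref{lem:pure} covers $q=0$. Thus $I_k(s^{-p})$ continues to $p=k-3/4$. We call its value there $J_k$. By uniqueness of continuation, $J_k=\tilde J_k$.

Now let $p=k-3/4$ and $G=s^{-p}$. We claim that the integral of every term other than $Q_G(D^{k+2}h)$ is at most $\eps E_k(h)+C_\eps$ in absolute value. For $q=0$ this is Lemma \ref{lem:pure}, and for $q\geq2$ it is Lemma \ref{lem:interp}. If $q=1$ and the $h$-factor has order $1$, use $\int w_1dv_*\leq C\int\ell^{-1/4}dv\leq C$. If $q=1$ and the order is $j\geq2$, integrate by parts to remove a derivative from the $h$-factor. This gives terms with one $h$-factor of order $j-1$, and terms with two $h$-factors of orders $j-1$ and $1$. Induction on $j$ proves the claim. Therefore
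\[
\Big|J_k-\int Q_G(D^{k+2}h)\,dv\Big|\leq\eps E_k(h)+C_\eps.
\]
The same reasoning applied to \eqref{eq:elliptic} gives
\[
\Big|\int V^{-p}\big(|\tr D^{k+2}h|^2-|D^{k+2}h|^2\big)dv\Big|\leq\eps E_k(h)+C_\eps.
\]
Since $V^{-p}\simeq\ell^p$ and $Q_G(T)\leq CV^{-p}|T|^2$, Lemma \ref{lem:pos} and a small choice of $\eps$ yield
\[
C^{-1}E_k(h)-C\leq J_k\leq CE_k(h)+C.
\]
The same holds for $\tilde h$, and the theorem follows from $J_k=\tilde J_k$.
\end{proof}

\section{Hearing the Hessian}\label{sec:probe}

From now on $n\geq2$ and $P$ is fixed. Let $\Sym$ be the space of symmetric bilinear forms on $\bbR^n$, so that $\dim\Sym>n$. We view $H$ as a proper map $P^\circ\to\Sym$.

Let $h\in\cK(P)$ and $k\geq2$. Choose a nonzero covector $\xi$ and a real function $\chi\in C_c^\infty(P^\circ)$, scaled so that
\[
\mu=\tfrac12\chi^2|\xi|^{2k+4}dv
\]
is a probability measure. A \emph{probe} is a sequence $h_\lambda\in\cK(P)$, indexed by large integers $\lambda$, with
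\[
\big\|h_\lambda-h-\lambda^{-k-3/2}\chi(x)\cos(\lambda\xi\cdot x)\big\|_{C^{k+2}(P)}\longrightarrow0.
\]
Then $h_\lambda\to h$ in $C^{k+1}(P)$, while on compact subsets of $P^\circ$
\begin{equation}\label{eq:probe}
D^{k+2}u_\lambda=\lambda^{1/2}\chi\cos^{(k+2)}(\lambda\xi\cdot x)\,\xi^{\otimes(k+2)}+O(1).
\end{equation}
Hence $\lambda^{-1}|D^{k+2}u_\lambda|^2dv_\lambda\to\mu$. Here and below, measures are tested against continuous functions with compact support in the open polytope.

Suppose that a set $\cB\subset\cK(P)$ is dense in a neighborhood of $h$. That neighborhood contains a $C^r$ ball about $h$ for some $r$. So for every $k\geq\max(r,2)$, and all $\xi$ and $\chi$ as above, there is a probe contained in $\cB$.

\begin{prop}\label{prop:transfer}
Let $h_\lambda$ be a probe, and suppose that each $(P,h_\lambda)$ is $\cA$-isospectral to a member $(\tP_\lambda,\tilde h_\lambda)$ of a fixed bounded family. Along a subsequence, $\tP_\lambda\to\tP$, $\tH_\lambda\to\tH$ locally uniformly on $\tP^\circ$, and $\lambda^{-1}|D^{k+2}\tilde u_\lambda|^2d\tilde v_\lambda$ converges to a measure $\tilde\mu$ on $\tP^\circ$. Moreover:
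\begin{enumerate}
\item if $K\subset\tP^\circ$ is compact, $q\geq3$, $1\leq j_1,\dots,j_q\leq k$ and $j_1+\dots+j_q=2k$, then
\[
\int_K|D^{j_1}\tH_\lambda|\cdots|D^{j_q}\tH_\lambda|\,d\tilde v_\lambda=o(\lambda);
\]
\item $\tilde\mu$ is a probability measure;
\item for $\alpha\in\cA$ and $G\in C_c^\infty(0,\infty)$,
\[
\Big|\int G(\tV_\alpha)\,d\tilde\mu-\int G(V_\alpha)\,d\mu\Big|\leq\frac{8\sqrt n}{k}\big(\sup s|G'(s)|+\sup s^2|G''(s)|\big).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Since $h_\lambda\to h$ in $C^3(P)$, the $(P,h_\lambda)$ lie in one bounded family. Also $E_k(h_\lambda)=O(\lambda)$, so Theorem \ref{thm:sob} gives $E_k(\tilde h_\lambda)=O(\lambda)$. The subsequence exists by the Arzel\`a--Ascoli theorem and weak compactness of measures. With $p=k-3/4$, the bound on $E_k$ gives
\begin{equation}\label{eq:tail}
\int\tV_\alpha^{-p}\,d\tilde\mu<\infty.
\end{equation}

For (1), split each factor into the contributions of $u_{\tP_\lambda}$ and $\tilde h_\lambda$. The former are bounded on $K$. Terms with two or more $\tilde h_\lambda$-factors are $o(\lambda)$ by Lemma \ref{lem:interp}, since $\eps$ there is arbitrary. Terms with one such factor are $O(\lambda^{1/2})$ by the same lemma and the Cauchy--Schwarz inequality.

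Fix $\alpha\in\cA$ and write $T=D^{k+2}\tilde u_\lambda$. We have $|\tr T|\leq\sqrt n|T|$ and $|T_\alpha|\leq\tV_\lambda|T|$. Along a further subsequence, the functions
\[
|\tr T|^2,\qquad\langle T_\alpha,\tr T\rangle,\qquad|T_\alpha|^2,
\]
multiplied by $\lambda^{-1}d\tilde v_\lambda$, therefore converge to $y_0\tilde\mu$, $y_1\tV\tilde\mu$ and $y_2\tV^2\tilde\mu$, where $0\leq y_0\leq n$, $|y_1|\leq\sqrt n$ and $0\leq y_2\leq1$. For $G\in\cG$, the functions $G(\tV_\lambda)$ are eventually supported in a fixed compact subset of $\tP^\circ$. By (1), integrals of remainders are $o(\lambda)$. Thus \eqref{eq:elliptic} gives
\begin{equation}\label{eq:y0}
\int G(\tV)y_0\,d\tilde\mu=\int G(\tV)\,d\tilde\mu,
\end{equation}
and $\lambda^{-1}I_k(G)$, evaluated on $(\tP_\lambda,\tilde h_\lambda)$, tends to
\[
\tilde\Lambda(G)=\int\Big(G(\tV)+\frac{4y_1}{2k-1}\tV G'(\tV)+\frac{4y_2}{4k^2-1}\tV^2G''(\tV)\Big)d\tilde\mu.
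\]
The sequence $(P,h_\lambda)$ gives a functional $\Lambda$ of the same form, with $\mu$ in place of $\tilde\mu$. By Theorem \ref{thm:inv}, $\tilde\Lambda(G)=\Lambda(G)$.

By \eqref{eq:tail} and dominated convergence, this equality and \eqref{eq:y0} extend to $G_\delta(s)=(1+\delta s)^{-p}$. The pointwise inequality of Lemma \ref{lem:pos} passes to the limiting measures, so
\[
\frac{2}{(2k-1)(4k+1)}\int G_\delta(\tV)\,d\tilde\mu\leq\tilde\Lambda(G_\delta)=\Lambda(G_\delta).
\]
As $\delta\to0$, the functions $G_\delta$ increase to $1$, while $sG_\delta'$ and $s^2G_\delta''$ stay bounded and tend to $0$ pointwise. Hence $\Lambda(G_\delta)\to1$, and $\tilde\mu$ is finite. Dominated convergence now gives $\tilde\Lambda(G_\delta)\to\tilde\mu(\tP^\circ)$, which proves (2). Part (3) follows from $\tilde\Lambda=\Lambda$, part (2), and the bounds on $y_1$ and $y_2$.
\end{proof}

The constant in Theorem \ref{thm:sob} depends on $k$ in an unknown way, but it has disappeared from (2) and (3). This allows us to take $k$ large in the next two proofs.

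\begin{prop}\label{prop:image}
For a residual set of $h\in\cK(P)$, every $(\tP,\tilde h)$ that is $\cA$-isospectral to $(P,h)$ for some $\cA$ satisfies $H(P^\circ)\subset\tH(\tP^\circ)$.
\end{prop}

\begin{proof}
Fix $\cA$, a bounded family $\cF$, a rational point $x_0\in P^\circ$ and a rational $\delta>0$. Let $\cB$ be the set of $h$ that are $\cA$-isospectral to some $(\tP,\tilde h)\in\cF$ with
\begin{equation}\label{eq:far}
\max_{\alpha\in\cA}|\tV_\alpha(\tilde x)-V_\alpha(x_0)|\geq\delta\quad\text{for all }\tilde x\in\tP^\circ.
\end{equation}
The image of $\tH$ is closed, and $S\mapsto\max_\cA|S(\alpha,\alpha)|$ is a norm on $\Sym$. So every $h$ for which the conclusion fails lies in one of the countably many sets $\cB$. It suffices to show that $\cB$ is nowhere dense.

Suppose that $\cB$ is dense near some $h$. For $\alpha\in\cA$ choose $G_\alpha\in C_c^\infty(0,\infty)$ with values in $[0,1]$, equal to $1$ near $V_\alpha(x_0)$ and supported within $\delta/2$ of that number. Take $\chi$ supported where all $G_\alpha(V_\alpha)$ equal $1$. Choose $k$ so large that $\cB$ contains a probe and the right side of Proposition \ref{prop:transfer}(3) is less than $1/|\cA|$ for each $G_\alpha$. Applying that proposition to the partners provided by the definition of $\cB$ gives
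\[
\int\sum_{\alpha\in\cA}\big(1-G_\alpha(\tV_\alpha)\big)d\tilde\mu<1.
\]
Since $\tilde\mu$ is a probability measure, there is a point $\tilde x\in\tP^\circ$ at which every $G_\alpha(\tV_\alpha)$ is positive. As $\tH_\lambda(\tilde x)\to\tH(\tilde x)$ and $H_\lambda(x_0)\to H(x_0)$, this contradicts \eqref{eq:far} for large $\lambda$.
\end{proof}

\begin{prop}\label{prop:expand}
For a residual set of $h\in\cK(P)$ the following holds. Let $(\tP,\tilde h)$ be $\cA$-isospectral to $(P,h)$ for some $\cA$. Let $O\subset P^\circ$ be an open set on which $H$ is an immersion, and let $\kappa:O\to\tP^\circ$ be a smooth map with $\tH\circ\kappa=H$. Then $d\kappa$ is invertible and $\|d\kappa^{-1}\|\leq1$ on $O$.
\end{prop}

\noindent The operator norm at $x$ refers to the inner product $H(x)=\tH(\kappa(x))$.

\begin{proof}
Invertibility follows from the chain rule. Suppose that $\|d\kappa_x^{-1}\|>1$ at some $x$. Then $|\xi\circ d\kappa_x^{-1}|>|\xi|$ for a nonempty open set of covectors $\xi$. Since $\im dH_x$ is a proper subspace of $\Sym$, we have $\xi\otimes\xi\notin\im dH_x$ for an open dense set of $\xi$. We can therefore choose a rational $\xi$, a closed ball $B$ with rational center and radius, and an integer $N$, such that $\kappa$ embeds a neighborhood of $B$ and, on $B$,
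\begin{gather}
\|d\kappa^{-1}\|\leq N,\qquad|\xi\circ d\kappa^{-1}|\geq(1+1/N)|\xi|,\label{eq:bad1}\\
|dH(y)+t\,\xi\otimes\xi|\geq\big(|y|+|t||\xi|^2\big)/N\quad\text{for all }y\in\bbR^n,\ t\in\bbR.\label{eq:bad2}
\end{gather}
Fix $\cA$, a bounded family $\cF$, and $\xi$, $B$, $N$. Let $\cB$ be the set of $h$ that admit an $\cA$-isospectral partner in $\cF$ and such a map $\kappa$. Again it suffices to show that $\cB$ is nowhere dense.

Suppose that $\cB$ is dense near some $h$. Choose $k$ so large that
\begin{equation}\label{eq:klarge}
N^{-n-2}(1+1/N)^{2k}>1
\end{equation}
and that $\cB$ contains a probe $h_\lambda$ with covector $\xi$ and with $\chi$ supported in $B$. Let $\kappa_\lambda$ be the corresponding maps and $\psi_\lambda$ their inverses, and pass to the subsequence of Proposition \ref{prop:transfer}. The forms $\tH_\lambda$ are uniformly bounded on $\kappa_\lambda(B)$, so for large $\lambda$ these sets lie in one compact set $K\subset\tP^\circ$.

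Differentiate $\tH_\lambda=H_\lambda\circ\psi_\lambda$ on $\kappa_\lambda(B)$. The tensor $D^j\tH_\lambda$ equals $dH_\lambda(D^j\psi_\lambda)$ plus a sum of terms
\[
D^qH_\lambda(D^{j_1}\psi_\lambda,\dots,D^{j_q}\psi_\lambda),\qquad q\geq2,\quad j_1+\dots+j_q=j.
\]
The derivatives $D^qH_\lambda$ with $q<k$ are uniformly bounded on $B$, and $dH_\lambda$ is uniformly injective by \eqref{eq:bad2}. By induction, for $j<k$,
\[
|D^j\psi_\lambda|\leq C\sum_{j_1+\dots+j_q=j}|D^{j_1}\tH_\lambda|\cdots|D^{j_q}\tH_\lambda|,
\]
where the sum is over $q\geq1$ and positive $j_1,\dots,j_q$. For $j=k$ we get
\begin{equation}\label{eq:chain}
D^k\tH_\lambda=dH_\lambda(D^k\psi_\lambda)+D^kH_\lambda(d\psi_\lambda,\dots,d\psi_\lambda)+S_\lambda,
\end{equation}
where $|S_\lambda|$ is bounded by a sum of such products with $q\geq2$ and total order $k$. By Proposition \ref{prop:transfer}(1), $\int_{\kappa_\lambda(B)}|S_\lambda|^2d\tilde v_\lambda=o(\lambda)$.

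At each point, use \eqref{eq:bad1} to choose a unit vector $y$ with $\xi(d\psi_\lambda y)\geq(1+1/N)|\xi|$, and evaluate \eqref{eq:chain} on $(y,\dots,y)$. The first term on the right lies in the image of $dH_\lambda$. By \eqref{eq:probe}, the second is
\[
\lambda^{1/2}\chi\cos^{(k+2)}(\lambda\xi\cdot x)\,\xi(d\psi_\lambda y)^k\,\xi\otimes\xi+O(1).
\]
Hence \eqref{eq:bad2} gives, on $B$,
\[
\big(|D^k\tH_\lambda|+|S_\lambda|\big)\circ\kappa_\lambda\geq\frac{(1+1/N)^k}{N}\lambda^{1/2}\big|\chi\cos^{(k+2)}(\lambda\xi\cdot x)\big||\xi|^{k+2}-O(1).
\]
Take $L^2$ norms over $B$ and change variables. The Jacobian of $\kappa_\lambda$ is at least $N^{-n}$, so
\[
\tilde\mu(K)\geq\limsup_{\lambda\to\infty}\frac1\lambda\int_K|D^{k+2}\tilde u_\lambda|^2d\tilde v_\lambda\geq N^{-n-2}(1+1/N)^{2k}.
\]
By \eqref{eq:klarge}, this contradicts Proposition \ref{prop:transfer}(2).
\end{proof}

\section{Hearing a generic toric K\"ahler metric}\label{sec:main}

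It remains to turn these local statements into a global isometry. For $y\in\bbR^n$, let $C_y=H^{-1}dH(y)$, so that $\langle C_yz,z'\rangle=D^3u(y,z,z')$.

\begin{lemma}\label{lem:generic}
For a residual set of $h\in\cK(P)$ the following hold.
\begin{enumerate}
\item The set $\Sigma$ where $dH$ is not injective is closed and discrete in $P^\circ$.
\item If $x\neq x'$ and $H(x)=H(x')$, then $\im dH_x+\im dH_{x'}=\Sym$. The set of $x$ for which such an $x'$ exists has measure zero.
\item At each rational point of $P^\circ$, the only endomorphisms that commute with all products $C_yC_z$ are the scalars.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the map $(x,y)\mapsto dH_x(y)$ on $P^\circ\times S^{n-1}$, and the map $(x,x')\mapsto H(x)-H(x')$ on pairs of distinct points. Adding a polynomial of degree at most $7$ to $h$ changes its $3$-jets at two given points arbitrarily. Both maps therefore become submersions to $\Sym$ when the polynomial is included as a variable. By parametric transversality, the condition that they have no critical zeros in a given compact set is dense in $\cK(P)$, and it is clearly open. So $0$ is a regular value of both for a residual set of $h$. Now (1) follows from $2n-1\leq\dim\Sym$ and the compactness of $S^{n-1}$, and (2) follows from $2n-\dim\Sym<n$.

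At a fixed point, (3) says that a linear system has the largest possible rank. Its coefficients are polynomial in $H^{-1}$ and $D^3u$. The condition is thus open, and it is dense provided that, for the given $H$, one cubic form satisfies it. In orthonormal coordinates, with $\mathbf 1=(1,\dots,1)^T$, take the cubic form with
\[
C_y=\operatorname{diag}(y)+(\mathbf 1\cdot y)\mathbf 1\mathbf 1^T.
\]
Since $C_{\mathbf 1}$ is positive definite, a matrix that commutes with all $C_yC_z$ commutes with $C_{\mathbf 1}$, and hence with every $C_y$. Taking $y\perp\mathbf 1$ with distinct entries shows that the matrix is diagonal. Taking $y=\mathbf 1$ then shows that it is scalar.
\end{proof}

\begin{prop}\label{prop:rigid}
Suppose that $h$ lies in the residual sets of Propositions \ref{prop:image} and \ref{prop:expand} and of Lemma \ref{lem:generic}. If $(\tP,\tilde h)$ is $\cA$-isospectral to $(P,h)$, then there are a sign and a vector $b$ such that $\tP=\pm P+b$ as sets and $\tH(\pm x+b)=H(x)$ on $P^\circ$.
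\end{prop}

\begin{proof}
Call $(x,\tilde x)\in P^\circ\times\tP^\circ$ a \emph{match} if
\[
\tH(\tilde x)=H(x)\quad\text{and}\quad d\tH_{\tilde x}=dH_x\circ A\quad\text{for some $A$ with }\|A\|\leq1.
\]
Call the match \emph{isometric} if $A$ can be taken orthogonal for $H(x)$. The matches form a closed set, and so do the isometric matches. Since $H$ and $\tH$ are proper, the projections of these sets to either factor are proper. Let $\tilde\Sigma$ be the set where $d\tH$ is not injective. Its image under $\tH$ is closed, and has $n$-dimensional Hausdorff measure zero by the area formula.

We first show that every $x$ belongs to a match. Let $B\subset P^\circ\setminus\Sigma$ be a closed ball with a neighborhood on which $H$ is an embedding. Cover $\tP^\circ\setminus\tilde\Sigma$ by countably many closed balls $\tilde B_i$, each with a neighborhood on which $\tH$ is an embedding. By Proposition \ref{prop:image}, $B$ is covered by the closed sets $H^{-1}(\tH(\tilde B_i))$ and the closed null set $B\cap H^{-1}(\tH(\tilde\Sigma))$. By Baire's theorem, some $H^{-1}(\tH(\tilde B_i))$ contains a nonempty open set $O\subset B$. Composing $H$ with the inverse of the embedding near $\tilde B_i$ gives a smooth map $\kappa$ on $O$ with $\tH\circ\kappa=H$. By Proposition \ref{prop:expand}, $(x,\kappa(x))$ is a match for $x\in O$, with $A=d\kappa_x^{-1}$. So the matched points are dense in $P^\circ$. They also form a closed set.

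Next we compare volumes. Letting $G$ increase to $1$ in $I_0(G)$ gives $\int dv=\int d\tilde v<\infty$. Let $J$ and $\tilde J$ be the Euclidean Jacobians of the maps $H$ and $\tH$. On the positive definite forms $S\in\Sym$, let $d\varpi$ be $n$-dimensional Hausdorff measure multiplied by $\sqrt{\det S}$. The area formula gives
\begin{equation}\label{eq:area}
\int_{P^\circ}dv=\int\sum_{H(x)=S}\frac{d\varpi(S)}{J(x)},\qquad\int_{\tP^\circ\setminus\tilde\Sigma}d\tilde v=\int\sum_{\tH(\tilde x)=S}\frac{d\varpi(S)}{\tilde J(\tilde x)},
\end{equation}
where the null sets $H(\Sigma)$ and $\tH(\tilde\Sigma)$ are omitted. By Lemma \ref{lem:generic}(2), almost every $S\in H(P^\circ)$ has a single preimage $x$. A point $\tilde x$ matched with $x$ satisfies $\tilde J(\tilde x)=|\det A|J(x)\leq J(x)$. So the second integrand in \eqref{eq:area} is almost everywhere at least the first. Since the total volumes agree, $\tilde\Sigma$ is a null set and the integrands agree almost everywhere.

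Thus almost every $S\in\tH(\tP^\circ)$ has exactly one preimage under each of $H$ and $\tH$, and these two points form a match with $|\det A|=1$. As $\|A\|\leq1$, this match is isometric. Both maps are immersions off null sets, so preimages of $\varpi$-null sets are null. Hence almost every $x$ and almost every $\tilde x$ belongs to an isometric match. By closedness, every $x$ and every $\tilde x$ does.

If $(x,\tilde x)$ and $(x',\tilde x)$ are isometric matches, then $H(x)=H(x')$ and $\im dH_x=\im dH_{x'}\neq\Sym$. Lemma \ref{lem:generic}(2) forces $x=x'$. The isometric matches are therefore the graph of a surjection $\psi:\tP^\circ\to P^\circ$. This map is continuous, by the properness noted above, and it satisfies $H\circ\psi=\tH$ and $\psi^{-1}(\Sigma)=\tilde\Sigma$. Off $\Sigma$ the map $H$ is locally an embedding, so off $\tilde\Sigma$ the map $\psi$ is smooth, with orthogonal differential $A$. It is also injective there. Otherwise a nonempty open subset of $P^\circ$ would be covered twice, and a set of forms $S$ of positive measure would have two preimages under $\tH$. We obtain a diffeomorphism
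\[
\kappa=\psi^{-1}:P^\circ\setminus\Sigma\longrightarrow\tP^\circ\setminus\tilde\Sigma.
\]

Finally, at $x\notin\Sigma$ we have $D^3\tilde u(z,z',y)=D^3u(Az,z',y)$ with $A=d\kappa_x^{-1}$. The left side is symmetric in $z$ and $z'$, and $A$ is orthogonal. Hence $C_yA=A^{-1}C_y$, or equivalently $AC_y=C_yA^{-1}$, for every $y$. It follows that
\[
C_yC_zA=C_yA^{-1}C_z=AC_yC_z.
\]
By Lemma \ref{lem:generic}(3), $d\kappa=\pm I$ at rational points. The set $P^\circ\setminus\Sigma$ is connected because $n\geq2$, so $\kappa(x)=\pm x+b$ with one sign and one $b$. The domain and image of $\kappa$ are dense in $P$ and $\tP$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:rays} and \ref{thm:main}]
Let $h$ and $(\tP,\tilde h)$ be as in Proposition \ref{prop:rigid}. Reversing the symplectic form and the complex structure of $\tilde\orb$ replaces its moment map by its negative, and preserves its metric and torus action. After doing this if necessary, and translating the moment map, we have $\tP=P$ as sets and $\tH=H$.

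Near a point in the relative interior of the $a$th facet, $H-\nu_a\otimes\nu_a/(2\ell_a)$ has bounded entries. For a given facet the form $\nu_a\otimes\nu_a/\ell_a$ is proportional to the label, so $H$ determines the labels. Thus $\tP=P$ as labeled polytopes, and by Theorem \ref{thm:abreu} the two toric K\"ahler orbifolds are equivariantly isomorphic. This proves Theorem \ref{thm:rays}, and hence Theorem \ref{thm:main}.
\end{proof}

We end by showing that genericity cannot be removed from Theorem \ref{thm:rays}. The construction is similar in spirit to examples of Schr\"odinger operators with equal semiclassical invariants \cite{CdV,GH}.

\begin{exa}\label{exa:flat}
Let $P$ be any labeled polytope, $h\in\cK(P)$ and $x_0\in P^\circ$. Let $u_2$ be the second order Taylor polynomial of $u$ at $x_0$, and let $\chi\in C_c^\infty(\bbR^n)$ equal $1$ near $0$. The function $\chi((x-x_0)/\eps)(u-u_2)$ has $C^2$ norm $O(\eps)$. Subtracting it from $u$, for small $\eps$, gives a symplectic potential whose Hessian is constant on a ball $B$.

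Now add $\phi(x-c)$, where $\phi\neq0$ is a smooth function, small in $C^2$, with compact support in the interior of $B$, and $c$ is a small vector. The coefficients of $\Tr f(r^{-2}L_{r\alpha})$ are integrals of universal expressions in $H$ and its derivatives, so they do not depend on $c$. The resulting metrics are asymptotically isospectral along every admissible $\alpha$. Their Hessians are distinct, and at most two maps $x\mapsto\pm x+b$ preserve $P$. So each of these metrics is related to at most one other by an isometry as in Theorem \ref{thm:main}.
\end{exa}

\end{document}
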